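\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}{\begin{proof}[Claim Proof]}{\end{proof}}
\DeclareMathOperator{\mad}{mad}

\title{Maximum Average Degree Nearly Bounds Degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(d,h)$-decomposition splits the edges of a graph into a $d$-degenerate graph and a graph of maximum degree at most $h$. Laso\'n, Bosek, Gutowski and Przyby{\l}o proved that every union of $k$ forests has a $(k,k-1)$-decomposition. We ask:
\begin{center}
\textit{How dense must a graph be if it has no such decomposition?}
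\end{center}
For simple graphs the answer is:
\begin{center}
\textit{Some subgraph must have average degree at least $2k$.}
\end{center}
This is best possible. It also holds for multigraphs with edge multiplicities at most $k$, a class that includes all unions of $k$ forests.

We obtain a sharp density condition for every type $(d,h)$ with $d,h\ge1$. If $h\ge d$ or $d+h$ is odd, then every simple graph with maximum average degree less than
$\min\{d+h+1,\ 2(d+1)(h+1)/(h+2)\}$
has a $(d,h)$-decomposition, and this bound cannot be raised. For the remaining types the same statement is false. There we prove that it suffices that every $n$-vertex subgraph has at most $((d+h+1)n-2)/2$ edges, and that the constant $2$ in the numerator cannot be replaced by $1$.

We also show that deciding whether a $(k+1)$-arboric graph has a $(k,k-1)$-decomposition is NP-complete for $k\ge2$, as the same authors conjectured.
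\end{abstract}

\section{Introduction}

Graphs in this paper are finite and loopless. They may have parallel edges unless they are called simple. The \emph{multiplicity} of a graph is the largest number of edges joining the same two vertices. For disjoint vertex sets $U$ and $W$, we write $\|U\|$ for the number of edges inside $U$, and $\|U,W\|$ for the number of edges between $U$ and $W$. The \emph{maximum average degree} $\mad(G)$ is the maximum of $2\|U\|/|U|$ over non-empty sets $U$.

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ edges to earlier vertices. It is \emph{$k$-arboric} if it is a union of $k$ forests. By the theorem of Nash-Williams~\cite{NW}, the latter means that $\|U\|\le k|U|-k$ for all non-empty $U$. The condition $\mad(G)<2k$ is weaker, as it only asks for $\|U\|\le k|U|-1$. Either condition implies $(2k-1)$-degeneracy, and neither implies a better bound.

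Laso\'n, Bosek, Gutowski and Przyby{\l}o~\cite{LBGP} showed that a $k$-arboric graph becomes $k$-degenerate once a suitable subgraph of maximum degree at most $k-1$ is deleted. Their proof needs more than $\mad(G)<2k$. Its induction excludes certain configurations, called obstructions, and for $k\ge2$ every $2k$-regular graph with one edge deleted is among them. They also gave a multigraph with $\mad(G)<2k$ for which the conclusion fails. This suggests the question:
\begin{center}
\textit{Is arboricity the right hypothesis, or is average degree enough?}
\end{center}
Their multigraph has multiplicity $2k-1$. We show that large multiplicities are the only source of such examples:
\begin{center}
\textit{Average degree is enough whenever the multiplicity is at most $k$.}
\end{center}
The same argument handles every pair of bounds on the degeneracy of one part and the maximum degree of the other.

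The proof is an induction on weighted graphs equipped with a potential function. In~\cite{LBGP} the potential is kept positive. We let it drop to zero, and slightly below, and describe the minimal weighted graphs that then fail to decompose.

\subsection{Results}

A \emph{$(d,h)$-decomposition} of a graph is a colouring of its edges with blue and red such that the blue graph is $d$-degenerate and the red graph has maximum degree at most $h$. For $d,h\ge1$ put
\[
\theta(d,h)=\min\left\{\frac{d+h+1}{2},\ \frac{(d+1)(h+1)}{h+2}\right\}.
\]
The first term attains the minimum when $h\le d-1$, and the second when $h\ge d-1$. Our main result is the following.

\begin{theorem}\label{thm:general}
Let $d,h\ge1$ be integers and let $G$ be a graph of multiplicity at most $d$. Suppose that every non-empty set $U$ of vertices satisfies
\begin{align}
\|U\|&<\theta(d,h)\,|U|,\label{eq:slope}\\
2\|U\|&\le(d+h+1)|U|-2.\label{eq:const}
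\end{align}
Then $G$ admits a $(d,h)$-decomposition.
\end{theorem}

The main theorem of~\cite{LBGP} states that every $k$-arboric graph has a $(d,h)$-decomposition exactly when $d\ge k$ and $d+h\ge 2k-1$. In that range, with $h\ge1$, we have $\theta(d,h)\ge k$, and every $k$-arboric graph satisfies the hypotheses of Theorem~\ref{thm:general}. The case $h=0$ is elementary. So Theorem~\ref{thm:general} contains the existence part of their result, and our proof does not use that result. The central case reads as follows.

\begin{theorem}\label{thm:central}
For every integer $k\ge1$, every graph $G$ of multiplicity at most $k$ with $\mad(G)<2k$ admits a $(k,k-1)$-decomposition.
\end{theorem}

For simple graphs, Theorem~\ref{thm:general} is sharp for every type.

\begin{theorem}\label{thm:sharp}
Let $d,h\ge1$ be integers.
\begin{itemize}
\item[(a)] Suppose that $h\ge d$ or $d+h$ is odd. Every simple graph with $\mad(G)<2\theta(d,h)$ admits a $(d,h)$-decomposition, and some simple graph with $\mad(G)=2\theta(d,h)$ does not.
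\item[(b)] Suppose that $h<d$ and $d+h$ is even. Every simple graph satisfying~\eqref{eq:const} for all non-empty $U$ admits a $(d,h)$-decomposition. Some simple graph with $2\|U\|\le(d+h+1)|U|-1$ for all non-empty $U$ does not.
\end{itemize}
\end{theorem}

These three theorems are proved in Section~\ref{sec:main}. In Section~\ref{sec:hard} we prove a complementary hardness result.

\begin{theorem}\label{thm:hard}
For any integers $d,h\ge1$, it is NP-complete to decide whether a $(d+1)$-degenerate simple graph admits a $(d,h)$-decomposition.
\end{theorem}

As $(k+1)$-degenerate graphs are $(k+1)$-arboric, this confirms the conjecture of~\cite{LBGP} that $(k,k-1)$-decomposability is NP-complete on $(k+1)$-arboric graphs, for every $k\ge2$.

The negative statements in Theorem~\ref{thm:sharp} come from two examples. The first is a variant of the examples in~\cite{LBGP}.

\begin{example}\label{ex:slope}
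Neither $K_{d+h+2}$ nor $K_{d+1,(d+1)(h+1)}$ admits a $(d,h)$-decomposition. Their maximum average degrees are $d+h+1$ and $2(d+1)(h+1)/(h+2)$.
\end{example}

In any decomposition, the last vertex of the order has degree at most $d+h$. This rules out the complete graph. The bipartite graph can have at most $(d+1)h$ red edges. So $d+1$ vertices of its larger side have only blue edges, and they yield a blue $K_{d+1,d+1}$, which is not $d$-degenerate.

\begin{example}\label{ex:const}
Let $D=d+h+1$ be odd. Let $Q$ be the complement of the disjoint union of a three-vertex path and $(D-1)/2$ edges. One vertex of $Q$ has degree $D-1$, and all others have degree $D$. Take $d+1$ copies of $Q$ and join a new vertex $v$ to the vertex of degree $D-1$ in each. The resulting graph satisfies $2\|U\|\le D|U|-1$ for all non-empty $U$, and it admits no $(d,h)$-decomposition.
\end{example}

The graph is connected, has maximum degree $D$ and is not regular, which gives the inequality. In a decomposition, $v$ would be last, so its edge to some copy of $Q$ would be red. The last vertex of that copy would then have at most $d$ blue and at most $h$ red edges, although its degree is $D$.

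Two matters are not settled here. First, the example in~\cite[Section~2]{LBGP} shows that Theorem~\ref{thm:central} fails for multiplicity $2k-1$ when $k\ge2$. Our bound on the multiplicity is therefore optimal for $k=2$, but we do not know what happens for multiplicities from $k+1$ to $2k-2$. Second, we prove existence only, whereas~\cite{LBGP} also gives a polynomial time algorithm for $k$-arboric graphs.

\subsection{Related Work}

The closest earlier work is~\cite{LBGP}. From it we take the red-counts, their use in a potential function, and the reduction that deletes an edge at a vertex of small degree while charging only its other end. Potentials that depend on vertex capacities were used before by Kim, Kostochka, West, Wu and Zhu~\cite{KKWWZ}. Claim~\ref{clm:gap} below is a gap lemma of the kind that is standard in the potential method, see Kostochka and Yancey~\cite{KY}.

For $d=1$ the blue graph is a forest, and Theorem~\ref{thm:sharp}(a) is known. It is due to Kim et al.~\cite{KKWWZ} for $h\ge2$, and the case $h=1$ is contained in the work of Chen, Kim, Kostochka, West and Zhu~\cite{CKKWZ}. For larger $d$, these papers study decompositions into $d$ forests and a graph of bounded degree. A union of $d$ forests need not be $d$-degenerate.

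The Nine Dragon Tree Theorem of Jiang and Yang~\cite{JY} states that a graph with $\|U\|\le(d+\frac{j}{d+j+1})(|U|-1)$ for all non-empty $U$ is a union of $d$ forests and one more forest of maximum degree at most $j$. For $h\ge d$, one can take $j=h-d+1$ and apply~\cite{LBGP} to the $d$ forests. This gives a $(d,h)$-decomposition whenever $\|U\|\le\theta(d,h)(|U|-1)$ for all non-empty $U$. Theorem~\ref{thm:general} replaces this hypothesis by~\eqref{eq:slope}. When $h<d$ and $d+h$ is even, it also gains in the coefficient of $|U|$: the theorem of~\cite{LBGP} reaches $(d+h)/2$, and ours reaches $(d+h+1)/2$.

Other results on $(d,h)$-decompositions concern embedded graphs. Cho, Choi, Kim, Park, Shan and Zhu~\cite{CCKPSZ} found $(3,2)$- and $(4,1)$-decompositions of planar graphs. For toroidal graphs with forbidden subgraphs, see Wang and Yang~\cite{WY} and the references there.

\subsection{Applications}

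A connected graph of maximum degree at most $2k$ has $\mad(G)<2k$ unless it is $2k$-regular. Theorem~\ref{thm:central} thus gives a statement in the style of Brooks' theorem.

\begin{corollary}
A connected simple graph of maximum degree at most $2k$ admits a $(k,k-1)$-decomposition if and only if it is not $2k$-regular.
\end{corollary}

Hendrey and Wood~\cite{HW} proved that simple graphs with $\mad(G)<\frac{2h+2}{h+2}\,k$ are $k$-choosable with defect $h$. For $h\ge k-2$, Theorem~\ref{thm:sharp} gives a structural explanation with the same bound.

\begin{corollary}
Let $k\ge2$ and $h\ge\max\{1,k-2\}$. Every simple graph with $\mad(G)<\frac{2h+2}{h+2}\,k$ has a subgraph $H$ of maximum degree at most $h$ such that $G-E(H)$ is $(k-1)$-degenerate. In particular, $G-E(H)$ is $k$-paintable and has Alon--Tarsi number at most $k$.
\end{corollary}

\section{Decomposition of type $(d,h)$}\label{sec:main}

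This section proves Theorem~\ref{thm:general} by way of Lemma~\ref{lem:main}. Fix $d,h\ge1$ and put
\[
\theta=\theta(d,h),\qquad \tau=d+1-\theta,\qquad \lambda=\min\{1,\tau\}.
\]
If $h\le d-1$, then $\lambda=1$ and $\tau=(d+1-h)/2$. If $h\ge d-1$, then $\lambda=\tau=(d+1)/(h+2)$. In both cases $\theta>1$ and
\begin{equation}\label{eq:param}
0<\lambda\le\min\{1,\tau\},\qquad \theta=\tau+\lambda h\ge2\lambda,\qquad d+h+1-2\theta=(1-\lambda)h.
\end{equation}
On a first reading one may keep in mind Theorem~\ref{thm:central}, where $d=\theta=k$, $h=k-1$ and $\tau=\lambda=1$.

An \emph{object} $O=(G,r,t)$ is a graph $G=(V,E)$ with a \emph{red-count} $r\colon V\to\{0,\dots,h\}$ and a \emph{blue-count} $t\colon V\to\{0,1,2,\dots\}$. It \emph{decomposes} if we can colour the edges and order the vertices so that every vertex $v$ has at most $h-r(v)$ red edges, and at most $d-t(v)$ blue edges to earlier vertices. A \emph{subobject} is a subgraph with the restrictions of $r$ and $t$. An object is \emph{critical} if it does not decompose but all its proper subobjects do. Every object that does not decompose has a critical subobject.

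For a function $g$ on vertices, $g(U)$ denotes the sum of $g$ over $U$. The \emph{potential} of a set $U$ is
\[
\rho(U)=p(U)-\|U\|,\qquad\text{where}\quad p(v)=\theta-\lambda r(v)-t(v).
\]
Counting edges gives
\begin{equation}\label{eq:sub}
\rho(A\cup B)=\rho(A)+\rho(B)-\rho(A\cap B)-\|A\setminus B,B\setminus A\|.
\end{equation}
When $h=1$, all potentials are multiples of $\lambda/2$. Indeed, then either $\lambda=1$ and $2\theta$ is an integer, or $d=1$, $\lambda=2/3$ and $\theta=4/3$.

The \emph{excess} of a vertex is $x(v)=\deg(v)+r(v)+t(v)-(d+h+1)$. A vertex is \emph{low} if its excess is negative, and \emph{high} otherwise. Its \emph{charge} is $\mu(v)=\deg(v)-2p(v)$. By~\eqref{eq:param},
\begin{equation}\label{eq:charge}
\mu(v)=x(v)+\lambda r(v)+(1-\lambda)(h-r(v))+t(v).
\end{equation}
In particular, $\mu(v)\ge\lambda r(v)+t(v)$ for high $v$. Also,
\[
\mu(U)=\|U,V\setminus U\|-2\rho(U),\qquad\text{so that}\quad\mu(V)=-2\rho(V).
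\]
Quantities computed in another object $F$ carry the subscript $F$, and $\rho(F)$ is the potential of the whole vertex set of $F$.

An object is \emph{admissible} if its graph has multiplicity at most $d$, and every non-empty set $U$ satisfies both~\eqref{eq:const} and $\rho(U)>-\lambda$. Subobjects of admissible objects are admissible.

If $e=vw$ is an edge with $v$ low and $r(w)<h$, let $O_e$ be the object obtained from $O$ by deleting $e$ and increasing $r(w)$ by one.

\begin{lemma}\label{lem:basic}
Let $O$ be a critical admissible object. Then $G$ is connected, has at least two vertices, and $\deg(v)+t(v)\ge d+1$ for every vertex $v$. The low vertices form a non-empty independent set. No object $O_e$ decomposes.
\end{lemma}

\begin{proof}
Decompositions of components can be combined, so $G$ is connected. If $\deg(v)+t(v)\le d$, we could decompose $G-v$, put $v$ last and colour its edges blue. If $v$ were the only vertex, then $t(v)\ge d+1$ and $\rho(V)\le-\tau\le-\lambda$.

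Suppose that all vertices are high. Then $2|E|\ge(d+h+1)|V|-r(V)-t(V)$, so~\eqref{eq:const} gives $r(V)+t(V)\ge2$. Hence $\mu(V)\ge2\lambda$ and $\rho(V)\le-\lambda$, a contradiction.

Let $e$ be an edge and take a decomposition of the subobject $G-e$. Suppose that a low end $u$ of $e$ has exactly $h-r(u)$ red edges. Then $u$ has at most $d-t(u)$ other edges, including $e$. Colouring $e$ blue and moving $u$ to the end of the order decomposes $O$, which is impossible. So every low end of $e$ has room for another red edge. If both ends are low, or if the decomposition comes from one of $O_e$, then both ends have room. We could then colour $e$ red and decompose $O$.
\end{proof}

A \emph{trap} is an object with $t\equiv0$ whose graph has a bipartition $(Y,S)$ such that $r(Y)=0$ and all vertices of $S$ are high. It is \emph{large} if $|Y|>|S|$ or $r(S)>h$. The basic example is a $(d+1)$-regular bipartite graph with $r=h$ on one side and $r=0$ on the other. It has potential $0$ and does not decompose.

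Theorem~\ref{thm:general} needs only part~(ii) of the next lemma. The other parts make the induction work.

\begin{lemma}\label{lem:main}
Every critical admissible object has the following properties.
\begin{itemize}
\item[(i)] $\rho(U)\ge\rho(V)+\lambda>0$ for every non-empty proper subset $U$ of $V$.
\item[(ii)] $t\equiv0$ and $\rho(V)\le0$.
\item[(iii)] If $h\ge2$ or $\rho(V)=0$, then the object is a large trap.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|V|+|E|$. Let $O$ be critical and admissible, and assume the lemma for all smaller objects. Call $O$ \emph{ordinary} if $h\ge2$ or $\rho(V)\ge0$, and \emph{exceptional} otherwise.

\begin{claim}\label{clm:gap}
Property (i) holds.
\end{claim}

\begin{claimproof}
Let $U$ have the least potential among the non-empty proper subsets, and suppose that $\rho(U)<\rho(V)+\lambda$. Let $O'$ be the object on $G-U$ with the same red-counts and with blue-counts $t'(v)=t(v)+\|\{v\},U\|$. Every non-empty $W\subseteq V\setminus U$ has
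\[
\rho_{O'}(W)=\rho(U\cup W)-\rho(U)>-\lambda,
\]
so $O'$ is admissible. If $O'$ decomposed, we could place it after a decomposition of $G[U]$ and colour the edges between them blue. This would decompose $O$. Hence $O'$ has a critical subobject. By induction $t'$ vanishes on this subobject, so it is also a proper subobject of $O$. This contradicts the criticality of $O$.
\end{claimproof}

A \emph{low edge} is an edge $e=vw$ with $v$ low. Its other end $w$ is high. To each low edge we assign a set $X_e$, its \emph{blocker}. If $r(w)=h$, we put $X_e=\{w\}$ and call the edge and its blocker \emph{trivial}.

Otherwise $O_e$ does not decompose. It is admissible: proper subsets lose at most $\lambda$ from a positive potential, and the potential of $V$ changes by $1-\lambda\ge0$. We fix a critical subobject $F_e$ of $O_e$ and let $X_e$ be its vertex set. Note that $|X_e|\ge2$ and that the induction hypothesis applies to $F_e$.

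\begin{claim}\label{clm:blocker}
Let $e=vw$ be a nontrivial low edge. Then $w\in X_e$, $t(X_e)=0$, and $x_{F_e}(u)\le x(u)$ for all $u\in X_e$. Moreover, one of the following holds.
\begin{itemize}
\item[(a)] $F_e=O_e$ and $\rho(V)\le0$.
\item[(b)] $v\notin X_e$, the graph of $F_e$ is $G[X_e]$, and $0<\rho(X_e)=\rho(F_e)+\lambda\le\lambda$. Every non-empty $W\subsetneq X_e$ has $\rho(W)\ge\rho(X_e)$, and $\rho(W)\ge\rho(X_e)+\lambda$ if $w\in W$.
\end{itemize}
If $O$ is ordinary, then $F_e$ is a large trap.
\end{claim}

\begin{claimproof}
If $w\notin X_e$, then $F_e$ is a proper subobject of $O$, which is impossible. Induction gives $t(X_e)=0$ and $\rho(F_e)\le0$. No excess grows, because $w$ loses the edge $e$ when its red-count increases.

Let $m$ be the number of edges of $G[X_e]$ missing from $F_e$. Then
\[
\rho(X_e)=\rho(F_e)+\lambda-m\le\lambda-m.
\]
If $X_e=V$, then $m\ge1$, and $\rho(V)>-\lambda$ forces $m=1$. This is~(a). If $X_e\ne V$, then $\rho(X_e)>0$ forces $m=0$, and in particular $v\notin X_e$. The bounds on $\rho(W)$ are property~(i) of $F_e$. This is~(b).

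In both cases $\rho(F_e)\ge\rho(V)$, by Claim~\ref{clm:gap} in case~(b). So if $O$ is ordinary, property~(iii) applies to $F_e$.
\end{claimproof}

When $F_e$ is a trap, we denote its bipartition by $(Y_e,S_e)$. The red-count of $w$ in $F_e$ is positive, so $w\in S_e$. Every low vertex of $O$ in $X_e$ is low in $F_e$, so it lies in $Y_e$.

We say that the blockers are \emph{nested} if none of them equals $V$, and $X_e\subseteq X_f$ whenever $X_f$ contains the high end of $e$.

\begin{claim}\label{clm:cover}
If the blockers are not nested, then (ii) holds. If in addition $O$ is ordinary, then it is a trap.
\end{claim}

\begin{claimproof}
Suppose first that $X_e=V$ for some $e=vw$. Then (ii) follows from Claim~\ref{clm:blocker}(a). If $O$ is ordinary, then $v\in Y_e$ and $w\in S_e$, so $O$ is a trap with bipartition $(Y_e,S_e)$.

Now suppose that no blocker equals $V$. There are low edges $e=vw$ and $f$ with $w\in X_f$ and $X_e\not\subseteq X_f$. Both are nontrivial. The set $I=X_e\cap X_f$ is a proper subset of $X_e$ containing $w$, so $\rho(I)\ge\rho(X_e)+\lambda$. As $\rho(X_f)\le\lambda$, equation~\eqref{eq:sub} gives
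\[
\rho(X_e\cup X_f)\le-\|X_e\setminus X_f,X_f\setminus X_e\|\le0.
\]
Therefore $X_e\cup X_f=V$ and (ii) holds. Since $\rho(V)>-1$, every edge lies inside $X_e$ or inside $X_f$.

The graph $G[I]$ is connected. Otherwise the component of $w$ has potential at least $\rho(X_e)+\lambda$, and the rest of $I$ has potential at least $\rho(X_f)$. Then~\eqref{eq:sub} gives $\rho(V)\le-\lambda$.

Let $O$ be ordinary. As $v\notin X_e$, we have $v\in Y_f$, and so $w\in S_f$. Since also $w\in S_e$, the two bipartitions agree on the connected graph $G[I]$. Hence $O$ is a trap with bipartition $(Y_e\cup Y_f,S_e\cup S_f)$.
\end{claimproof}

In the next three claims the blockers are nested. We grow a set by adding blockers one at a time, and compare its potential with the total charge.

Let $L$ be the set of low vertices, and let $B_0$ be either empty or a blocker. Put $L'=L\setminus B_0$ and $U_0=B_0\cup L$. Scan the low edges in non-decreasing order of the size of their blockers. Whenever the high end of the scanned edge lies outside the current set $U_{i-1}$, perform \emph{step $i$}: let $B_i$ be the blocker of that edge, and put
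\[
U_i=U_{i-1}\cup B_i,\qquad I_i=B_i\cap U_{i-1},\qquad R_i=B_i\setminus U_{i-1}.
\]
The final set $U$ contains $L$ and all its neighbours. Each $R_i$ consists of high vertices. Call step $i$ \emph{fresh} if $I_i=\emptyset$, and let $q$ be the number of fresh steps. We observe that
\begin{equation}\label{eq:same}
\text{if a low edge $f$ has its high end in $R_i$, then $X_f=B_i$.}
\end{equation}
Indeed, $X_f\subseteq B_i$ by nestedness. If the inclusion were strict, then $f$ would have been scanned before step $i$, and its high end would lie in $U_{i-1}$.

In particular, the low end of such an edge lies outside $B_i$. So the edges between $R_i$ and $U_{i-1}\setminus B_i$ are all the $\|R_i,L\|$ low edges at $R_i$, together with some number $n_i\ge0$ of edges with two high ends. Put $\ell_i=\tau-\rho(B_i)$ if step $i$ is fresh, and $\ell_i=\rho(I_i)-\rho(B_i)$ otherwise. A trivial blocker $\{w\}$ has potential $\tau-t(w)$, so Claim~\ref{clm:blocker}(b) shows that $\ell_i\ge0$ in all cases. Define the \emph{loss}
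\[
\Lambda=\sum_i(\ell_i+n_i)+\sum_{v\in L'}\bigl(\deg(v)+t(v)-d-1\bigr)+\lambda r(L').
\]
All its terms are non-negative.

\begin{claim}\label{clm:count}
We have
\begin{align}
\rho(U)&\le\rho(B_0)+\tau(q-|L'|)-\Lambda,\label{eq:A}\\
-2\rho(V)&\ge\mu(B_0)+\lambda h(q-|L'|)+t(V\setminus B_0).\label{eq:B}
\end{align}
\end{claim}

\begin{claimproof}
As $L$ is independent, $\rho(U_0)=\rho(B_0)+p(L')-\|L',B_0\|$. By~\eqref{eq:sub},
\[
\rho(U_i)=\rho(U_{i-1})+\rho(B_i)-\rho(I_i)-\|R_i,L\|-n_i.
\]
Every edge at $L'$ goes to $B_0$ or to some $R_i$. Summing over the steps, we get
\[
\rho(U)\le\rho(B_0)+\tau q-\sum_i(\ell_i+n_i)+p(L')-\deg(L').
\]
Since $p(v)-\deg(v)=-\tau-(\deg(v)+t(v)-d-1)-\lambda r(v)$, this is~\eqref{eq:A}.

For~\eqref{eq:B} we add up charges. Every vertex satisfies $\mu(v)\ge d+1-2\theta+t(v)=-\lambda h+t(v)$, and we use this on $L'$. High vertices satisfy $\mu(v)\ge t(v)$. The sets $B_i$ of fresh steps are pairwise disjoint and avoid $B_0\cup L$. So it remains to show that each of them has $\mu(B_i)\ge\lambda h+t(B_i)$. For a trivial blocker this follows from~\eqref{eq:charge}. Let $B_i=X_e$ be nontrivial, so that $t(B_i)=0$. By induction one of three cases occurs.

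If $F_e$ is a trap and $r_{F_e}(S_e)>h$, then $r(B_i)\ge h$. As $B_i$ consists of high vertices, $\mu(B_i)\ge\lambda h$.

If $F_e$ is a trap and $|Y_e|>|S_e|$, we count the edges at $S_e$. They include $e$ and all edges of $G[B_i]$, and $\|B_i\|\ge p(B_i)-\lambda$. Hence
\[
\mu(B_i)\ge\mu(S_e)\ge p(B_i)-\lambda+1-2p(S_e)\ge p(Y_e)-p(S_e)\ge\theta\ge\lambda h.
\]

In the last case $h=1$ and $\rho(F_e)<0$, so $\rho(B_i)=\lambda/2$. By Lemma~\ref{lem:basic}, some vertex is low in $F_e$. It is high in $O$, so it meets an edge other than $e$ that leaves $B_i$. Thus at least two edges leave $B_i$, and $\mu(B_i)\ge2-\lambda\ge\lambda$.
\end{claimproof}

If $O$ is exceptional and $t\equiv0$, then there is nothing left to prove. We exclude this case from now on.

\begin{claim}\label{clm:equal}
For $B_0=\emptyset$ we have $q=|L|$. Moreover, $F_e$ is a large trap for every nontrivial low edge $e$.
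\end{claim}

\begin{claimproof}
Take $B_0=\emptyset$. Since $\rho(U)>-\lambda\ge-\tau$, inequality~\eqref{eq:A} gives $q\ge|L|$. If $O$ is ordinary, then $-2\rho(V)<\lambda h$, and~\eqref{eq:B} gives $q=|L|$. The second assertion is then part of Claim~\ref{clm:blocker}.

Let $O$ be exceptional. Then $h=1$, $\rho(V)=-\lambda/2$ and $t(V)\ge1$. Now~\eqref{eq:B} gives $\lambda\ge\lambda(q-|L|)+1$, so $q=|L|$ and $\lambda=1$. In particular, $d\ge2$ and $\tau=d/2$. As $\rho(V)$ is not an integer, $d$ is odd, and so $\tau\ge3/2$.

Suppose that some $F_e$ is not a large trap. Then $\rho(X_e)=1/2$, and we run the construction again with $B_0=X_e$. The number of edges leaving $B_0$ is $\rho(B_0)+\rho(V\setminus B_0)-\rho(V)>1$, so $\mu(B_0)\ge1$. Inequality~\eqref{eq:A} gives $-1<1/2+\tau(q-|L'|)$, so $q\ge|L'|$. As $t(B_0)=0$, inequality~\eqref{eq:B} gives $1\ge\mu(B_0)+t(V)\ge2$, a contradiction.
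\end{claimproof}

\begin{claim}\label{clm:nested}
The object $O$ is a trap and (ii) holds.
\end{claim}

\begin{claimproof}
Take $B_0=\emptyset$. Then~\eqref{eq:A} reads $\rho(U)\le-\Lambda\le0$. Hence $U=V$, $\rho(V)\le0$ and $\Lambda<\lambda\le1$. It follows that $\ell_i<\lambda$ and $n_i=0$ for every $i$, that $r(L)=0$, and that $\deg(v)+t(v)=d+1$ for every $v\in L$.

Suppose that the last step $s$ uses a nontrivial edge $e=vw$. Write $F=F_e$, $(Y,S)=(Y_e,S_e)$, $R=R_s$ and $I=I_s$. Note that $w\in R\cap S$. As $U_s=V$ and $n_s=0$, every edge from $R$ to $V\setminus B_s$ is a low edge.

No such edge $f$ has its high end in $Y$. Otherwise $X_f=B_s$ by~\eqref{eq:same}. The traps $F_f$ and $F$ would have the same connected graph, with $(Y_f,S_f)=(S,Y)$. Then $r$ would vanish on both $Y$ and $S$, so each trap would have total red-count $1\le h$. As both are large, we would get $|Y|>|S|$ and $|S|>|Y|$.

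So the vertices of $R\cap Y$ keep all their edges in $F$, and therefore all of $R$ is high in $F$. Since $F$ has a low vertex, $I\ne\emptyset$. Let $m=\|R\|+\|R,I\|$ be the number of edges of $F$ that meet $R$. From $\rho(B_s)=\rho(I)+p(R)-m$ and from Claim~\ref{clm:blocker}(b) applied to $R$, we obtain
\[
m=p(R)+\ell_s<p(R)+\lambda,\qquad \|R\|<p(R)-\lambda.
\]
By~\eqref{eq:charge}, each $u\in R$ has $\deg_F(u)\ge2p_F(u)+\lambda r_F(u)=p_F(u)+\theta$. Put $\delta=|R\cap S|-|R\cap Y|$. As $p=\theta$ on $Y$, summing over each side gives
\[
\deg_F(R\cap S)\ge p(R)-\lambda+\theta\delta,\qquad
\deg_F(R\cap Y)\ge p(R)-\theta\delta.
\]
Both left-hand sides are at most $m$, and $\theta\ge2\lambda$, so $\delta=0$. Then $\deg_F(R\cap S)>\|R\|$, so some edge joins $R\cap S$ to $I$. This edge misses $R\cap Y$. Hence $m\ge\deg_F(R\cap Y)+1\ge p(R)+1$, a contradiction.

Thus the last step uses a trivial edge, and by the order of the scan so do all steps. All of them are fresh. Therefore $Z=V\setminus L$ consists of $q=|L|$ high vertices with red-count $h$. From $n_i=0$ and $\ell_i<1$ we see that $Z$ is independent and $t(Z)=0$. Finally,
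\[
(d+1)|L|-t(L)=\deg(L)=\deg(Z)\ge(d+1)|Z|
\]
gives $t(L)=0$. So $O$ is a trap with bipartition $(L,Z)$.
\end{claimproof}

Whether or not the blockers are nested, we have now proved~(ii), and that an ordinary $O$ is a trap. The final claim is the only place where the bound on the multiplicity is used.

\begin{claim}\label{clm:large}
If $O$ is ordinary, then the trap $O$ is large.
\end{claim}

\begin{claimproof}
Let $(Y,S)$ be its bipartition, and suppose that $|Y|\le|S|$ and $r(S)\le h$. Put $c=h-r$. For $W\subseteq V$, let $\partial(W)$ be the number of edges from $W\cap S$ to $Y\setminus W$. Then $\|W\|=\deg(W\cap S)-\partial(W)$. By~\eqref{eq:charge}, each $s\in S$ has $p(s)-\deg(s)=-\theta-x(s)-(1-\lambda)c(s)$. Hence
\begin{equation}\label{eq:bip}
\rho(W)=\theta\bigl(|W\cap Y|-|W\cap S|\bigr)+\partial(W)-x(W\cap S)-(1-\lambda)c(W\cap S).
\end{equation}
Taking $W=V$ and using $\rho(V)>-\lambda$, we find that
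\begin{equation}\label{eq:tight}
|Y|=|S|,\qquad x(S)=0,\qquad(1-\lambda)c(S)<\lambda.
\end{equation}

Fix a low vertex $v$. As long as some edge $e$ at $v$ has $X_e=V$, replace $O$ by $O_e=F_e$. The new object is a critical admissible trap with the same bipartition. It satisfies~\eqref{eq:tight}, and $v$ is still low in it. Claims~\ref{clm:gap} and~\ref{clm:blocker} hold for it, as they rely only on the induction hypothesis. Each replacement lowers $\deg(v)$ by one and raises $r(S)$ by one. Since $d+1\le\deg(v)\le d+h$ throughout, there are at most $h-1$ replacements. In particular there are none if $h=1$, so the object remains ordinary. At the end, $r(V)<2h$ and no edge at $v$ has blocker $V$.

Consider a nontrivial edge $e=vw$. The trap $F_e$ is connected and $w\in S\cap S_e$, so $S_e=X_e\cap S$. The vertices of $S_e$ are high in $F_e$ and have excess $0$ in $O$. Consequently, $e$ is the only edge that leaves $X_e$ from $S_e$. Now~\eqref{eq:bip} gives
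\[
\rho(X_e)=\theta(|Y_e|-|S_e|)+1-(1-\lambda)c(S_e).
\]
Together with $0<\rho(X_e)\le\lambda$, $\theta>1$ and~\eqref{eq:tight}, this forces $|Y_e|=|S_e|$. As $F_e$ is large, we conclude that $r(X_e)\ge h$. Trivial blockers satisfy this inequality too.

The multiplicity is at most $d$ and $\deg(v)\ge d+1$, so there are edges $e=vw$ and $f=vu$ with $w\ne u$. By the previous paragraph, $u\notin X_e$ and $w\notin X_f$. Since $r(V)<2h$, the set $I=X_e\cap X_f$ is non-empty. It follows that both edges are nontrivial, and so $c(w),c(u)\ge1$.

Put $J=X_e\cup X_f$. We have $\partial(I)=0$ and $\partial(J)\le2$. As $\rho(I)>0$, equation~\eqref{eq:bip} gives $|I\cap Y|>|I\cap S|$. Both $X_e$ and $X_f$ have sides of equal size, so $|J\cap Y|<|J\cap S|$. Therefore
\[
\rho(J)\le-\theta+2-2(1-\lambda)=2\lambda-\theta\le0.
\]
But $v\notin J$, so this contradicts Claim~\ref{clm:gap}.
\end{claimproof}

This establishes~(iii) and completes the induction.
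\end{proof}

We can now deduce the theorems.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Consider $G$ as an object with $r\equiv t\equiv0$. By~\eqref{eq:slope}, every non-empty subobject has positive potential, so the object is admissible. By Lemma~\ref{lem:main}(ii), it has no critical subobject. Hence it decomposes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:central}]
For $k=1$ the graph is a forest. For $k\ge2$ we have $\theta(k,k-1)=k$, and $\|U\|\le k|U|-1$ gives both~\eqref{eq:slope} and~\eqref{eq:const}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The negative statements are Examples~\ref{ex:slope} and~\ref{ex:const}. In case~(b) we have $2\theta=d+h+1$, so~\eqref{eq:const} implies~\eqref{eq:slope}, and Theorem~\ref{thm:general} applies.

In case~(a) we check that~\eqref{eq:slope} implies~\eqref{eq:const}. This is clear if $|U|=1$, and it follows from parity if $(d+h+1)|U|$ is even. In the remaining case $h\ge d$ and $|U|\ge3$. Then
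\[
d+h+1-2\theta=\frac{h(h+1-d)}{h+2}\ge\frac13,
\]
so $2\|U\|<2\theta|U|\le(d+h+1)|U|-1$.
\end{proof}

\section{Hardness}\label{sec:hard}

We start from two reductions used in~\cite[Section~5]{LBGP}, the first of which goes back to Lima, Rautenbach, Souza and Szwarcfiter~\cite{LRSS}.
\begin{itemize}
\item For a cubic graph $G$ and an edge $e$, the graph $G-e$ admits a $(1,1)$-decomposition if and only if $G$ has a Hamiltonian cycle through $e$. The latter problem is NP-complete for connected simple cubic graphs~\cite{GJT}.
\item A graph $G$ admits a $(d,h)$-decomposition if and only if the graph formed by $d+h+2$ disjoint copies of $G$ and one universal vertex admits a $(d+1,h)$-decomposition.
\end{itemize}
The additional step below raises $h$ while keeping the graph $(d+1)$-degenerate.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The problem is clearly in NP. A connected cubic graph with an edge deleted is $2$-degenerate, and a universal vertex raises the degeneracy by at most one. So the two reductions prove the theorem for $h=1$ and every $d\ge1$.

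Let $h\ge2$ and let $G$ be a $(d+1)$-degenerate simple graph. For each vertex $w$ of $G$, add a complete bipartite graph with sides $S_w$ and $Y_w$. Here $S_w$ consists of $w$ and $d$ new vertices, and $Y_w$ consists of $d+dh+h-1$ new vertices. The resulting graph $G'$ is $(d+1)$-degenerate, as the vertices of the sets $Y_w$ can be placed last. We show that $G'$ admits a $(d,h)$-decomposition if and only if $G$ admits a $(d,1)$-decomposition.

In a $(d,h)$-decomposition of $G'$, at most $d$ vertices of $Y_w$ have only blue edges, since there is no blue $K_{d+1,d+1}$. So at least $dh+h-1$ red edges join $Y_w$ to $S_w$, and at least $h-1$ of them meet $w$. Thus $w$ has at most one red edge in $G$.

Conversely, take a $(d,1)$-decomposition of $G$. For each $w$, append to the order $d$ vertices of $Y_w$, then the new vertices of $S_w$, and then the remaining $dh+h-1$ vertices of $Y_w$. Give each vertex of the last group one red edge, so that $w$ receives $h-1$ of these edges and every other vertex of $S_w$ receives $h$. Colour all other new edges blue. This is a $(d,h)$-decomposition of $G'$.
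\end{proof}

\end{document}
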